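\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Gen}{{\mathcal G}^{N,n}}
\newcommand{\A}{{\mathcal A}^\theta_N}

\begin{document}
\title[Sticky particles and Cauchy smoothing]{Sticky particles and Cauchy smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warren has shown that particles carried by a one-dimensional Brownian flow, each with a little diffusivity of its own, converge to sticky Brownian motions whose splitting rates are Gaussian integrals. We give a short proof of his theorem. The maximum of a set of co-ordinates is smoothed with a Cauchy kernel, and the action of the generator on the resulting function is computed exactly.
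\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a question that goes back to Gaw\c{e}dzki and Horvai, \cite{gh}. They considered particles in a compressible turbulent fluid, and found that if viscosity and molecular diffusivity are removed at suitably matched rates, then two particles become sticky: they spend a positive amount of time together without coalescing. They asked what happens to a larger number of particles.

Systems of many sticky particles were constructed by Le Jan and Raimond, \cite{lr2}. Howitt and Warren, \cite{hw}, characterized a general class of them by a martingale problem, and the corresponding flows were studied by Schertzer, Sun and Swart, \cite{sss}. Warren, \cite{w1}, answered the question of Gaw\c{e}dzki and Horvai for a one-dimensional model; other scaling regimes of that model are treated by Brockington and Warren, \cite{bw}. Our purpose is to give a simpler proof of the theorem of \cite{w1}.

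The model is built from constants $a,b>0$ and a smooth positive definite function $\psi:\R\to\R$. We assume that $\psi(0)=1$, that $|\psi|<1$ elsewhere, that $\psi$ vanishes at infinity, and that
\begin{equation}\label{ass}
\lim_{y\to0}\frac{1-\psi(y)}{y^2}=a^2 .
\end{equation}
Writing $\partial_i=\partial/\partial x_i$, the $N$-point motion $X^n$ is the diffusion in $\R^N$ with generator
\begin{equation}\label{gen}
\Gen=\frac12\sum_{i,j}\Bigl(\psi\bigl(n(x_i-x_j)\bigr)+\frac{b^2}{n^2}\delta_{ij}\Bigr)\partial_i\partial_j .
\end{equation}
The first part of the coefficient comes from a flow with correlation length $1/n$, and the second from the independent diffusivity of the particles. Each co-ordinate of $X^n$ is a Brownian motion with variance $1+b^2n^{-2}$ per unit time.

Throughout, $G_0,G_1,G_2,\ldots$ are independent standard Gaussian variables, with density $\phi$ and distribution function $\Phi$.

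\begin{theorem}[Warren]\label{main}
Fix $N\geq1$, and let the starting points $X^n(0)$ be deterministic and converge to $x_0\in\R^N$. Then $X^n$ converges in law, in ${\mathbf C}([0,\infty),\R^N)$, to the family of sticky Brownian motions started from $x_0$ with parameters
\begin{equation}\label{theta}
\theta(k:l)=\frac{ab}{2\sqrt\pi}\int_\R\Prob\bigl(G_1,\ldots,G_k<z<G_{k+1},\ldots,G_{k+l}\bigr)\,dz,\qquad k,l\geq1 .
\end{equation}
\end{theorem}

The limit is defined by the following martingale problem. Call two points of $\R^N$ equivalent if their co-ordinates are in the same order, ties included. The equivalence classes are the \emph{cells}, and $L_N$ is the space of continuous functions on $\R^N$ that are linear on each cell. The \emph{blocks} of $x\in\R^N$ are the maximal sets of indices on which $i\mapsto x_i$ is constant. If $(I,J)$ is an ordered partition of a block into two non-empty parts, let $v_{IJ}$ be the vector with entries $+1$ on $I$, $-1$ on $J$ and $0$ elsewhere, and put $\theta(v_{IJ})=\theta(|I|:|J|)$. With ${\mathcal V}(x)$ the set of all these vectors, define
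\[
\A f(x)=\sum_{v\in{\mathcal V}(x)}\theta(v)\nabla_vf(x),\qquad f\in L_N,
\]
where $\nabla_v$ is the one-sided derivative in the direction $v$. A continuous process $X$ solves the $\A$-martingale problem if, in a common filtration,
\begin{equation}\label{mp1}
f(X(t))-\int_0^t\A f(X(s))\,ds\quad\text{is a martingale for all }f\in L_N,
\end{equation}
and
\begin{equation}\label{mp2}
\langle X_i,X_j\rangle(t)=\int_0^t\one\bigl(X_i(s)=X_j(s)\bigr)\,ds\quad\text{for all }i,j .
\end{equation}
Suppose that the parameters are non-negative and satisfy
\[
\theta(k:l)=\theta(l:k),\qquad\theta(k:l)=\theta(k+1:l)+\theta(k:l+1).
\]
Then Theorem 2.1 of \cite{hw} states that from each starting point there is a solution, and that its law is unique. This solution is the family of sticky Brownian motions with parameters $\theta$. (In \cite{hw}, $I$ or $J$ may also be empty; for symmetric parameters and zero drift the extra terms cancel in pairs.) The parameters \eqref{theta} meet these conditions, because the integrand there is $\Phi(z)^k(1-\Phi(z))^l$.

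The proof in \cite{w1}, the only earlier one we know of, has two stages. First an elliptic equation is solved with boundary data at infinity, and its solution is shown to be convex. This is the subject of a separate paper, \cite{w2}, which uses spherical harmonics, hypergeometric functions and the long-time behaviour of a semigroup. The solution is then used when all $N$ particles are close together, where it yields a submartingale. The martingale property is recovered from this by an induction on $N$, with the help of the two-point limit and the Meyer decomposition.

Here the test functions are given by a formula, and $\Gen$ applied to them is computed at every point of $\R^N$. This lets us pass to the limit directly in the martingales, and neither stage is needed. Apart from It\^o's formula and standard facts about weak convergence, we quote only the theorem of \cite{hw} that defines the limit.

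Several ideas are borrowed. Adapting the test functions to $n$ is the classical perturbed test function method, see \cite{ek}, and its use for this model is due to Warren. The reduction of \eqref{mp1} to maxima of co-ordinates comes from \cite[Section 2 and Appendix A]{sss}; we include a proof. Smoothing a maximum and using that the rows of its Hessian sum to zero is familiar from Gaussian comparison inequalities, see for example \cite{ch}. What we add is the explicit test function and its use through Proposition \ref{prop}.

\section{Heuristic derivation of the test functions}

This section explains how to guess the test functions, and nothing later depends on it. Take $N=2$ and a function $u$ of $z=x_1-x_2$. When $nz$ is small, \eqref{ass} gives
\[
{\mathcal G}^{2,n}u=\bigl(1+b^2n^{-2}-\psi(nz)\bigr)u''\approx a^2n^2(\eta^2+z^2)\,u'',\qquad\eta=\frac{b}{an^2}.
\]
We would like $u$ to be close to $|z|$, and the right-hand side to be constant. Then $u''$ has to be twice the Cauchy density of scale $\eta$, so that $u$ is $|z|$ smoothed with a Cauchy kernel.

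For $N$ particles it is natural to try the rotation invariant Cauchy distribution under which every difference of two co-ordinates has scale $\eta$. Up to scaling, this is the invariant law found in \cite[Section 3]{w2} for the diffusion describing a tight cluster of particles. We will see that the guess is exactly right: the smoothed functions solve the elliptic equation of \cite{w1,w2}.

\section{Proof of main result}

For non-empty $S\subseteq\{1,\ldots,N\}$ and $k\geq1$ write
\[
m_S(x)=\max_{i\in S}x_i,\qquad\mu_k=\E\bigl[\max(G_1,\ldots,G_k)\bigr].
\]
By the elementary Lemma \ref{maxima} below, the functions $m_S$ span $L_N$, and
\begin{equation}\label{drift}
\A m_S(x)=\frac{ab}{\sqrt\pi}\,\mu_{|C|},\qquad\text{where }C=\{i\in S:x_i=m_S(x)\}.
\end{equation}
The theorem will follow from the next lemma, in which $n$ may also tend to infinity along a subsequence.

\begin{lemma}\label{key}
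For each $S$ there are functions $g_n\in C^2(\R^N)$ with the following properties.
\begin{enumerate}
\item[(i)] $g_n(0)=0$, $|g_n(x)-g_n(y)|\leq\|x-y\|_\infty$, and $g_n\to m_S$ pointwise.
\item[(ii)] $\Gen g_n(x)$ is bounded uniformly in $n$ and $x$.
\item[(iii)] $\Gen g_n(x^n)\to\A m_S(x)$ whenever $x^n\to x$ and
\begin{equation}\label{good}
\psi\bigl(n(x^n_i-x^n_j)\bigr)\to\one(x_i=x_j)\quad\text{for all }i,j.
\end{equation}
\end{enumerate}
\end{lemma}

To construct these functions let $G=(G_1,\ldots,G_N)$, and let $\xi$ be the Cauchy vector $G/(\sqrt2\,|G_0|)$. For $\eta>0$ put
\begin{equation}\label{gdef}
g^S_\eta(x)=\E\bigl[m_S(x+\eta\xi)-m_S(\eta\xi)\bigr].
\end{equation}
The variable inside the expectation is at most $\|x\|_\infty$ in modulus. The second derivatives of $g^S_\eta$ will be expressed through the weights, for $i<j$ in $S$,
\begin{equation}\label{qdef}
q^S_{ij}(x,\eta)=\frac{2}{\sqrt\pi}\int_0^\infty\!\!\int_\R re^{-r^2-z^2}\!\!\prod_{k\in S\setminus\{i,j\}}\!\!\Phi\Bigl(z+r\frac{x_i+x_j-2x_k}{\sqrt{\eta^2+(x_i-x_j)^2}}\Bigr)dz\,dr .
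\end{equation}
These lie in $[0,1]$, since the product is integrated against a probability density.

\begin{proposition}\label{prop}
The function $g=g^S_\eta$ belongs to $C^2(\R^N)$, and for every symmetric matrix $(c_{ij})$,
\begin{equation}\label{hess}
\sum_{i,j}c_{ij}\,\partial_i\partial_jg(x)=\frac\eta\pi\sum_{\substack{i,j\in S\\ i<j}}\frac{c_{ii}+c_{jj}-2c_{ij}}{\eta^2+(x_i-x_j)^2}\,q^S_{ij}(x,\eta).
\end{equation}
Moreover, for all $x$ and $\eta$,
\begin{equation}\label{sumrule}
\sum_{\substack{i,j\in S\\ i<j}}q^S_{ij}(x,\eta)=\sqrt\pi\,\mu_{|S|}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F(y)=\E[m_S(y+G)]$. As a Gaussian smoothing of a Lipschitz function, $F$ is smooth with bounded first and second derivatives. We have $\eta\xi=G/\tau$, where $\tau=\sqrt2\,|G_0|/\eta$ has density $\eta\pi^{-1/2}e^{-\eta^2t^2/4}$ on $(0,\infty)$. Conditioning on $\tau$ and using the homogeneity of $m_S$,
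\[
g(x)=\frac\eta{\sqrt\pi}\int_0^\infty e^{-\eta^2t^2/4}\,\frac{F(tx)-F(0)}{t}\,dt .
\]
We may differentiate twice under the integral, so $g$ is $C^2$ and
\begin{equation}\label{mix}
\partial_i\partial_jg(x)=\frac\eta{\sqrt\pi}\int_0^\infty te^{-\eta^2t^2/4}\,(\partial_i\partial_jF)(tx)\,dt .
\end{equation}

For $i\in S$, the derivative $\partial_iF(y)$ is the probability that the maximum $m_S(y+G)$ is attained at $i$, which is $\int\phi(w-y_i)\prod_{k\in S\setminus\{i\}}\Phi(w-y_k)\,dw$. Differentiating in $y_j$ for another $j\in S$, and putting $w=z+(y_i+y_j)/2$, we obtain
\[
-\partial_i\partial_jF(y)=\frac{e^{-(y_i-y_j)^2/4}}{2\pi}\int_\R e^{-z^2}\prod_{k\in S\setminus\{i,j\}}\Phi\Bigl(z+\frac{y_i+y_j-2y_k}{2}\Bigr)dz .
\]
Insert this in \eqref{mix} and substitute $t=2r/\sqrt{\eta^2+(x_i-x_j)^2}$. The result is
\[
-\partial_i\partial_jg(x)=\frac\eta\pi\,\frac{q^S_{ij}(x,\eta)}{\eta^2+(x_i-x_j)^2}\qquad\text{for }i<j\text{ in }S.
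\]
Now $g$ depends only on the co-ordinates in $S$, and adding a constant to all of them adds that constant to $g$. Hence $\partial_i^2g=-\sum_{j\neq i}\partial_i\partial_jg$, and \eqref{hess} follows.

For \eqref{sumrule}, note that $\sqrt s\,F(y/\sqrt s)=\E[m_S(y+\sqrt s\,G)]$ solves the heat equation. At $s=1$ this says that $\Delta F(y)=F(y)-y\cdot\nabla F(y)$. So for fixed $x$ the bounded function $H(t)=(\Delta F)(tx)$ satisfies
\[
H(0)=F(0)=\mu_{|S|},\qquad H'(t)=-t\sum_{i,j}x_ix_j(\partial_i\partial_jF)(tx).
\]
Take $c_{ij}=\frac12\eta^2\delta_{ij}+x_ix_j$, for which every fraction in the sum in \eqref{hess} equals $1$. Evaluating the left-hand side of \eqref{hess} by \eqref{mix} gives
\[
\frac\eta\pi\sum_{i<j}q^S_{ij}(x,\eta)=\frac\eta{\sqrt\pi}\int_0^\infty e^{-\eta^2t^2/4}\Bigl(\frac{\eta^2t}{2}H(t)-H'(t)\Bigr)dt=\frac\eta{\sqrt\pi}H(0),
\]
because the integrand is the derivative of $-e^{-\eta^2t^2/4}H(t)$.
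\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\eta_n=b/(an^2)$ and $g_n=g^S_{\eta_n}$. Property (i) is immediate from \eqref{gdef} and bounded convergence. Applying \eqref{hess} to the coefficients of $\Gen$, we find
\begin{equation}\label{exact}
\Gen g_n(x)=\frac{ab}{\pi}\sum_{\substack{i,j\in S\\ i<j}}R_n\bigl(n(x_i-x_j)\bigr)\,q^S_{ij}(x,\eta_n),
\end{equation}
where
\[
R_n(y)=\frac{b^2n^{-2}+1-\psi(y)}{b^2n^{-2}+a^2y^2}.
\]
We have $R_n(0)=1$, and for $y\neq0$ the value $R_n(y)$ lies between $1$ and $(1-\psi(y))/(a^2y^2)$. The latter is bounded, by \eqref{ass} and $|\psi|\leq1$, and this proves (ii).

Now let $x^n\to x$ satisfy \eqref{good}, and let $C$ be as in \eqref{drift}. We examine the terms of \eqref{exact} at $x^n$. If $x_i\neq x_j$, then $n|x^n_i-x^n_j|\to\infty$, so the factor $R_n$ tends to $0$. If $x_i=x_j$, then \eqref{good} forces $n(x^n_i-x^n_j)\to0$, because $\psi$ is bounded away from $1$ outside each neighbourhood of the origin. In this case the factor $R_n$ tends to $1$, by \eqref{ass}.

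When $x_i=x_j$ the square root in \eqref{qdef}, evaluated at $(x^n,\eta_n)$, tends to $0$. So for each $z$ and $r>0$, the factor with index $k$ tends to $1$ if $x_k<x_i$, and to $0$ if $x_k>x_i$. If $i,j\notin C$, then the factors with $k\in C$ tend to $0$, and hence $q^S_{ij}(x^n,\eta_n)\to0$. If $i,j\in C$, then all factors with $k\in S\setminus C$ tend to $1$, and hence $q^S_{ij}(x^n,\eta_n)-q^C_{ij}(x^n,\eta_n)\to0$. Both conclusions hold by bounded convergence. Therefore
\[
\Gen g_n(x^n)=\frac{ab}\pi\sum_{\substack{i,j\in C\\ i<j}}q^C_{ij}(x^n,\eta_n)+o(1)=\frac{ab}{\sqrt\pi}\,\mu_{|C|}+o(1),
\]
by \eqref{sumrule} applied to the set $C$. In view of \eqref{drift} this is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The co-ordinates of $X^n$ are Brownian motions with bounded variances and starting points, so the laws of the $X^n$ are tight. By uniqueness for the martingale problem, it is enough to show that the limit $X$ of any weakly convergent subsequence satisfies \eqref{mp1} and \eqref{mp2}. By Skorokhod's representation theorem we may suppose that, along the subsequence, $X^n\to X$ locally uniformly, almost surely. Lemma \ref{nearzero} below allows us to pass to a further subsequence along which, for almost every $(\omega,s)$, the points $x^n=X^n(s)$ and $x=X(s)$ satisfy \eqref{good}.

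Fix $S$, and take $g_n$ from Lemma \ref{key}. By It\^o's formula the processes
\begin{gather*}
g_n(X^n(t))-\int_0^t\Gen g_n(X^n(s))\,ds,\\
X^n_i(t)X^n_j(t)-\int_0^t\Bigl(\psi\bigl(n(X^n_i(s)-X^n_j(s))\bigr)+\frac{b^2}{n^2}\delta_{ij}\Bigr)ds
\end{gather*}
are martingales in the filtration of $X^n$. For each $t$ they are bounded in $L^2$ uniformly in $n$. By Lemma \ref{key}, \eqref{good} and bounded convergence in $s$, they converge almost surely, and hence in $L^1$, to
\begin{gather*}
m_S(X(t))-\int_0^t\A m_S(X(s))\,ds,\\
X_i(t)X_j(t)-\int_0^t\one\bigl(X_i(s)=X_j(s)\bigr)\,ds
\end{gather*}
respectively. Let $M^n$ denote either martingale and $M$ its limit. If $s<t$, and $\Lambda$ is a bounded continuous function of the path up to time $s$, then
\[
\E\bigl[\Lambda(X)(M(t)-M(s))\bigr]=\lim_n\E\bigl[\Lambda(X^n)(M^n(t)-M^n(s))\bigr]=0 .
\]
Thus both limits are martingales in the filtration of $X$. Since the $m_S$ span $L_N$, the first gives \eqref{mp1}. In particular, taking $S=\{i\}$, each $X_i$ is a martingale, and then the second gives \eqref{mp2}.
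\end{proof}

\section{Some lemmas}

\begin{lemma}\label{nearzero}
Suppose that along some subsequence $X^n\to X$ locally uniformly, almost surely. Then along that subsequence, for all $i,j$ and $t$,
\[
\E\int_0^t\Bigl|\psi\bigl(n(X^n_i(s)-X^n_j(s))\bigr)-\one\bigl(X_i(s)=X_j(s)\bigr)\Bigr|\,ds\to0 .
\]
\end{lemma}

\begin{proof}
We may assume $i\neq j$. Write $Z^n=X^n_i-X^n_j$ and $Z=X_i-X_j$. The martingale $Z^n$ has bracket $2\int_0^t(1+b^2n^{-2}-\psi(nZ^n))\,ds$, and so $\E|Z^n(t)-Z^n(0)|\leq K$, where $K^2=(4+2b^2)t$. For $\delta>0$ the convex function $u(z)=\sqrt{z^2+\delta^2}$ satisfies $|u'|\leq1$, and $u''\geq1/(3\delta)$ on $[-\delta,\delta]$. It\^o's formula therefore gives
\[
\frac1{3\delta}\,\E\int_0^t\bigl(1-\psi(nZ^n)\bigr)\one(|Z^n|\leq\delta)\,ds\leq\E\bigl[u(Z^n(t))-u(Z^n(0))\bigr]\leq K .
\]
The integrand in the statement of the lemma is at most
\[
\bigl(1-\psi(nZ^n)\bigr)\one(|Z^n|\leq\delta)+2\cdot\one(|Z^n-Z|>\delta)+|\psi(nZ^n)|\,\one(Z\neq0).
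\]
The last two terms are bounded and tend to $0$ almost surely at each time. So the upper limit of the expectation is at most $3\delta K$, and $\delta$ is arbitrary.
\end{proof}

\begin{lemma}\label{maxima}
The functions $m_S$ span $L_N$, and \eqref{drift} holds.
\end{lemma}

\begin{proof}
Clearly $m_S\in L_N$. For non-empty $U\subseteq\{1,\ldots,N\}$ let $e_U$ be the vector with entries $-1$ on $U$ and $0$ elsewhere. The matrix $m_S(e_U)=-\one(S\subseteq U)$ is triangular, if sets are listed by size, and has non-zero diagonal. So given $f\in L_N$, some linear combination $\tilde f$ of the $m_S$ agrees with $f$ at every $e_U$. For each permutation $\sigma$, the function $f-\tilde f$ is linear on the closed cell $\{x_{\sigma(1)}\leq\cdots\leq x_{\sigma(N)}\}$. It vanishes at the $N$ linearly independent points $e_{\{\sigma(1),\ldots,\sigma(k)\}}$, $1\leq k\leq N$, of this set. Hence $f=\tilde f$.

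For \eqref{drift}, observe that $\nabla_vm_S(x)=\max_{i\in C}v_i$. Since ${\mathcal V}(x)$ and $\theta(v)$ are invariant under $v\mapsto-v$,
\[
\A m_S(x)=\frac12\sum_{v\in{\mathcal V}(x)}\theta(v)\Bigl(\max_{i\in C}v_i-\min_{i\in C}v_i\Bigr).
\]
This is the sum of $\theta(|I|:|J|)$ over those ordered partitions $(I,J)$ of the block containing $C$ in which both parts meet $C$. For fixed $z$ the corresponding events $\{G_i<z<G_j\text{ for all }i\in I,\ j\in J\}$ are disjoint. Their union is, up to a null set, the event $\{\min_{i\in C}G_i<z<\max_{i\in C}G_i\}$. Integrating over $z$ as in \eqref{theta}, we conclude that
\[
\A m_S(x)=\frac{ab}{2\sqrt\pi}\,\E\Bigl[\max_{i\in C}G_i-\min_{i\in C}G_i\Bigr]=\frac{ab}{\sqrt\pi}\,\mu_{|C|}.\qedhere
\]
\end{proof}

\section{Stochastic flows of kernels}

We end by restating the result in the language of Le Jan and Raimond, \cite{lr1}. As $N$ varies, the diffusions with generators $\Gen$ are the $N$-point motions of a flow of kernels $K^n$, and their limits are those of a Howitt--Warren flow $K$. For bounded continuous functions $f_i$, the joint moments of the bounded variables $K^n_{0,t}f_i(x_i)$ are expectations of bounded continuous functions of the $N$-point motions. By Theorem \ref{main}, any finite collection of these variables therefore converges in law to the corresponding collection for $K$.

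The substitution $q=\Phi(z)$ in \eqref{theta} gives $\theta(k:l)=\int_0^1q^{k-1}(1-q)^{l-1}\nu(dq)$, where
\[
\nu(dq)=\frac{ab}{2\sqrt\pi}\,\frac{q(1-q)}{\phi(\Phi^{-1}(q))}\,dq
\]
is the splitting measure of $K$. It is observed in \cite{w1} that this flow has infinite left and right speeds. Formula \eqref{drift} shows how this comes about: the rightmost of $k$ coincident particles has drift $ab\mu_k/\sqrt\pi$, which grows like a multiple of $\sqrt{\log k}$.

\begin{thebibliography}{99}

\bibitem{bw} D. Brockington and J. Warren, \emph{At the edge of a cloud of Brownian particles}, arXiv:2208.11952.

\bibitem{ch} S. Chatterjee, \emph{An error bound in the Sudakov--Fernique inequality}, arXiv:math/0510424.

\bibitem{ek} S. N. Ethier and T. G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, New York, 1986.

\bibitem{gh} K. Gaw\c{e}dzki and P. Horvai, \emph{Sticky behavior of fluid particles in the compressible Kraichnan model}, J. Stat. Phys. \textbf{116} (2004), 1247--1300.

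\bibitem{hw} C. Howitt and J. Warren, \emph{Consistent families of Brownian motions and stochastic flows of kernels}, Ann. Probab. \textbf{37} (2009), 1237--1272.

\bibitem{lr1} Y. Le Jan and O. Raimond, \emph{Flows, coalescence and noise}, Ann. Probab. \textbf{32} (2004), 1247--1315.

\bibitem{lr2} Y. Le Jan and O. Raimond, \emph{Sticky flows on the circle and their noises}, Probab. Theory Related Fields \textbf{129} (2004), 63--82.

\bibitem{sss} E. Schertzer, R. Sun and J. M. Swart, \emph{Stochastic flows in the Brownian web and net}, Mem. Amer. Math. Soc. \textbf{227} (2014), no. 1065; arXiv:1011.3895.

\bibitem{w1} J. Warren, \emph{Sticky particles and stochastic flows}, S\'eminaire de Probabilit\'es XLVII, Springer, 2015; arXiv:1409.6946.

\bibitem{w2} J. Warren, \emph{An elliptic pde with convex solutions}, arXiv:1407.3985.

\end{thebibliography}

\end{document}
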